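# Aldous-type spectral gaps for all reflections of $W(B_n)$ in large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesi computed the spectral gap of weighted Cayley graphs on $W(B_n)$ generated by sign changes and ordinary transpositions. For all sufficiently large $n$, we compute the gap for arbitrary nonnegative weights on all $n^2$ reflections. It is attained in one of four representations of dimension at most $n$. All four are needed, and the statement fails for $n=4$. The proof applies to wreath products and to block shuffles. For large $n$ it gives Aldous' identity for $W(D_n)$ and $G(m,m,n)$, and Caputo's hypergraph conjecture for hyperedges of size at most $c\log n/\log\log n$.

## 1. Introduction

Let $W$ be a finite group with weights $w_s=w_{s^{-1}}\ge0$, and let $H=\sum_s w_s(1-s)$. In any unitary representation $V$,
$$\langle\psi,H\psi\rangle=\tfrac12\sum_s w_s\|\psi-s\psi\|^2. \tag{1}$$
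Write $E(V)$ for the least eigenvalue of $H$ on $V$. The spectral gap of the weighted Cayley graph is $\operatorname{gap}(H)=\min E(\pi)$, taken over nontrivial irreducible $\pi$. Eigenvalues of a Hermitian matrix are written $\lambda_1\le\lambda_2\le\cdots$.

The reflections of $W(B_n)$ are the sign changes $\sigma_i$, the transpositions $r^+_{il}=(il)$, and the signed transpositions $r^-_{il}=\sigma_i\sigma_l(il)$. The general reflection Laplacian is
$$H=\sum_i a_i(1-\sigma_i)+\sum_{i<l}\bigl(b^+_{il}(1-r^+_{il})+b^-_{il}(1-r^-_{il})\bigr),\qquad a_i,\,b^\pm_{il}\ge0. \tag{2}$$

### Previous results

Caputo, Liggett and Richthammer [CLR] proved Aldous' conjecture: for weighted transpositions in $S_n$, the gap is attained in the standard representation. Cesi [Ce] proved that if **all $b^-_{il}$ vanish**, the gap of (2) is attained in the permutation representation on $\{\pm1,\dots,\pm n\}$. Chapuy and Douvropoulos [CD, §9.3] pointed out this restriction and asked about arbitrary weights on all reflections.

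Ghosh [Gh] extended Cesi's theorem to $G\wr S_n$. He also showed by example that the extension fails once the analogues of $r^-_{il}$ are allowed. Alon and Ghosh [AG] treated ordinary transpositions together with arbitrary diagonal elements of $W(B_n)$, disproving a conjecture in [Ce]. Zhu [Zh] extended their result to $G\wr S_n$, and Levhari and Puder [LP] proved a further Aldous-type theorem for these groups. To my knowledge, no earlier result determines the gap for arbitrary $b^+$ and $b^-$.

For $S_n$, Caputo conjectured that Aldous' identity persists when transpositions are replaced by uniform shuffles of weighted subsets. This is known for special families of hypergraphs [BC, AKP]. For transpositions, Alon [Al] proved that $E(\pi)\ge cj\operatorname{gap}(H)$ when the first row of $\pi$ has length $n-j\ge n/2$, with some universal $c>0$.

### New results

Put $A=\operatorname{diag}(a_i)$, and define symmetric $n\times n$ matrices $L$ and $\Sigma$ by
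$$\langle f,Lf\rangle=\sum_{i<l}(b^+_{il}+b^-_{il})(f_i-f_l)^2,$$
$$\langle f,\Sigma f\rangle=\sum_{i<l}\bigl(b^+_{il}(f_i-f_l)^2+b^-_{il}(f_i+f_l)^2\bigr).$$

**Theorem 1.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$ and all weights in (2),*
$$\operatorname{gap}(H)=\min\bigl\{\lambda_2(L),\ \ \lambda_1(\Sigma+2A),\ \ 2\operatorname{tr}A+\lambda_1(\Sigma-2A),\ \ 2\operatorname{tr}A\bigr\}. \tag{3}$$
*None of the four terms can be omitted. For $n\ge n_0$ and arbitrary nonnegative weights on the reflections of $W(D_n)$, the gap on $W(D_n)$ is $\min\{\lambda_2(L),\lambda_1(\Sigma)\}$. Both formulas fail for $n=4$.*

The four terms belong to $[(n-1,1),\emptyset]$, $[(n-1),(1)]$, $[(1),(n-1)]$ and $[\emptyset,(n)]$. The first two are Cesi's.

We deduce Theorem 1 from a more general estimate. Let $G$ be a finite group whose irreducible representations have dimension at most $d$. Let $X=[n]\times G$, and call $i$ the *site* of $(i,g)$. Realize $W=G\wr S_n$ as the group of permutations of $X$ that commute with the right action of $G$.

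- The element $g^{(i)}$ sends $(i,h)$ to $(i,gh)$ and fixes the points at other sites.
- For $x,y$ at distinct sites, the *twisted transposition* $r_{xy}$ exchanges $xh$ and $yh$ for all $h\in G$, and fixes all other points.
- A *block* is a subgroup $K$ generated by a nonempty set of twisted transpositions whose pairs of sites form a connected graph. Write $[K]\subset[n]$ for the vertex set of this graph. Put $\ell_K=1-|K|^{-1}\sum_{s\in K}s$, which is an orthogonal projection.

Fix $2\le k\le n$ and consider
$$H=H_{\rm b}+\sum_{i,g}a_{i,g}(1-g^{(i)}),\qquad H_{\rm b}=\sum_{K:\,|[K]|\le k}w_K\ell_K, \tag{4}$$
where $w_K\ge0$ and $a_{i,g}=a_{i,g^{-1}}\ge0$. The blocks $\{1,r_{xy}\}$ give arbitrary weights on all twisted transpositions, with $k=2$.

Let $\lambda$ be the least eigenvalue of $H$ on mean-zero functions on $X$. This is the gap of the one-particle walk. A linear character $\chi$ of $G$ defines a character $\tilde\chi$ of $W$ by $\tilde\chi(g^{(i)})=\chi(g)$ and $\tilde\chi(r_{xy})=1$.

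**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $n\ge3$, and let $\pi$ be an irreducible representation of $W$ that occurs in none of the representations $\tilde\chi\otimes\mathbb C[X]$. Then, for all weights in (4),*
$$E(\pi)\ge\Bigl(\frac{k}{k-1}-C\,\frac{\log(kd\log n)}{\log n}\Bigr)\lambda .$$

For the interchange process on $S_n$, this raises the bound $E(\pi)\ge\lambda$ of [CLR] to $(2-o(1))\lambda$ for every $\pi$ other than the trivial and standard representations. The constant $2$ is optimal: on the complete graph, $\lambda=n$ and $E((n-2,2))=2(n-1)$.

**Corollary 3.** *There are absolute constants $c>0$ and $n_0$ such that the following hold for $n\ge n_0$.*

1. *If $k\log(kd\log n)\le c\log n$, then*
$$\operatorname{gap}(H)=\min\Bigl\{\lambda,\ \min_{\chi\ne1}E(\tilde\chi\otimes\mathbb C[X])\Bigr\}.$$
2. *Caputo's conjecture holds for every weighted hypergraph on $n$ vertices whose hyperedges have size at most $c\log n/\log\log n$.*
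3. *For every $m$, every $p\mid m$, and all symmetric nonnegative weights on the reflections of $G(m,p,n)$, the gap is attained in a constituent of some $\tilde\chi\otimes\mathbb C[X]$, where $G=\mathbb Z/m$. For $G(m,m,n)$ it equals $\lambda$.*

The constant $n_0$ is effective but very large. I do not know whether Theorem 1 holds for all $n\ge5$. The theorems in [AG, Zh] concern different generators and are not contained in these results.

The proof does not use induction on $n$. Each irreducible representation is realized by some number $j$ of labelled particles. For small $j$ we compare with independent particles and show that collisions contribute little (Sections 3 and 4). For large $j$ we prove a bound of order $j\lambda/(k\log n)$ (Section 5).

Below, $C$ denotes absolute constants that may change from line to line, and "$n$ large" means larger than an absolute constant.

## 2. Particle representations

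Write $\bar s\in S_n$ for the image of $s\in W$. A block $K$ maps onto $\operatorname{Sym}([K])$. Conjugating one of its generators shows that $K$ contains a twisted transposition on every pair of sites in $[K]$.

Expanding the projections gives
$$H_{\rm b}=\sum_s v_s(1-s),\qquad H=\sum_s w_s(1-s),$$
with symmetric nonnegative weights. Every $s$ that occurs acts trivially outside at most $k$ sites.

For an irreducible unitary representation $\tau$ of $G$, let $V_\tau=\mathbb C^n\otimes\tau$. Here $S_n$ permutes the sites, and $g^{(i)}$ acts by $\tau(g)$ at site $i$. Decomposing each fibre of $X$ gives $\mathbb C[X]=\bigoplus_\tau V_\tau^{\oplus\dim\tau}$. Put $V^0_\tau=V_\tau$ for $\tau\ne1$, and let $V_1^0$ be the mean-zero subspace of $V_1=\mathbb C^n$. Then $\lambda=\min_\tau E(V^0_\tau)$.

On $V_1$, both $H$ and $H_{\rm b}$ act as the graph Laplacian $L$ with conductances
$$c_{il}=\sum_{K:\ i,l\in[K]}\frac{w_K}{|[K]|}.$$
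Put $P_t=e^{-tL}$, and let $J$ be the projection of $\mathbb C^n$ onto the constants.

Let $X^{(j)}$ be the set of $j$-tuples of points at distinct sites. The group $W$ acts transitively on it, with stabilizer $G\wr S_{n-j}$. The *level* of an irreducible $\pi$ is the least $j$ such that $\pi$ occurs in some $\tilde\chi\otimes\mathbb C[X^{(j)}]$. It exists because $\mathbb C[X^{(n)}]$ is the regular representation. Theorem 2 concerns levels $j\ge2$.

Regard elements of $V^0_{\tau_1}\otimes\dots\otimes V^0_{\tau_j}$ as vector-valued functions of $(i_1,\dots,i_j)\in[n]^j$. Let $\mathcal K(\tau_1,\dots,\tau_j)$ be the subrepresentation of functions supported on tuples of distinct sites.

**Lemma 4.** *Let $\pi$ be irreducible.*

*(a) If $\pi$ occurs in $\mathbb C[X^{(j)}]$ but not in $\mathbb C[X^{(j-1)}]$, then it embeds in some $\mathcal K(\tau_1,\dots,\tau_j)$.*

*(b) If $\pi$ has level $j$, $\psi\in\pi$ is a unit vector, and $(x,y)$ is uniform in $X^{(2)}$, then $\mathbb E\|\psi-r_{xy}\psi\|^2\ge j/n$.*

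*Proof.* (a) Extend functions by zero to $X^j$. Summation over any one variable is an equivariant map to $\mathbb C[X^{(j-1)}]$, so it kills $\pi$. Thus $\pi$ lies in a direct sum of spaces $\bigotimes_pV^0_{\tau_p}$. The projections onto these summands act fibrewise, so they preserve the support condition. One of them is nonzero on $\pi$.

(b) By the classification in [JK, Ch. 4], $\pi$ is induced from $\bigotimes_\tau(\tau^{\otimes|\alpha^\tau|}\otimes S^{\alpha^\tau})$, where the partitions $\alpha^\tau$ have total size $n$ and $S^\alpha$ is the Specht module. Consider the central element
$$\Omega=\binom n2\,\mathbb E\,r_{xy}=\sum_{i<l}\frac1{|G|}\sum_g g^{(i)}(g^{-1})^{(l)}(il).$$
We evaluate its quadratic form on the inducing subspace. Pairs of sites carrying different $\tau$ contribute zero. By Schur orthogonality, $|G|^{-1}\sum_g\tau(g)\otimes\tau(g^{-1})$ is the tensor flip divided by $\dim\tau$. Hence $\Omega$ acts as the scalar
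$$\sum_\tau\frac{\operatorname{cont}(\alpha^\tau)}{\dim\tau}.$$
Here $\operatorname{cont}(\alpha)$ is the sum of the contents of $\alpha$, and $\operatorname{cont}(\alpha)\le|\alpha|(\alpha_1-1)/2$.

The module $S^\alpha$ has a nonzero vector fixed by $S_{\alpha_1}$. So for linear $\chi$, the subgroup $G\wr S_{\alpha_1^\chi}$ acts by $\tilde\chi$ on some nonzero vector of $\pi$. Frobenius reciprocity gives $\alpha^\chi_1\le n-j$. Therefore $\Omega\le\frac n2\max\{n-j-1,\frac{n-1}2\}$, and
$$\mathbb E\|\psi-r_{xy}\psi\|^2=2-2\Omega\Big/\binom n2\ge\min\Bigl\{\frac{2j}{n-1},1\Bigr\}\ge\frac jn.\qquad\square$$

## 3. Few particles

Fix $j\ge2$ and $\mathcal K=\mathcal K(\tau_1,\dots,\tau_j)$. For each $p$, let $U_p\ge0$ be an operator on $V_{\tau_p}$ that is block diagonal with respect to the sites. We require $U_p=0$ if $\tau_p$ is trivial. Put $L_p=H_{\rm b}|_{V_{\tau_p}}+U_p$.

On tensor products, a subscript $p$ means that an operator acts in the $p$-th factor. The operator $\widetilde H=H_{\rm b}+\sum_pU_p$, with $W$ acting diagonally, preserves $\mathcal K$.

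**Proposition 5.** *Let $n$ be large and $\mu>0$. Suppose that $L\ge\mu$ on $V_1^0$ and that $L_p\ge\mu$ on $V^0_{\tau_p}$ for every $p$. Then, on $\mathcal K$,*
$$\widetilde H\ge\Bigl(\frac k{k-1}-C\frac{\log(jkd\log n)}{\log n}\Bigr)\mu .$$

Rescale so that $\mu=1$. Let $\psi\in\mathcal K$ be a unit eigenvector of $\widetilde H$ with eigenvalue $E\ge0$. For $p<q$ and $i\ne l$, set
$$\varphi_{pq}(i,l)=\|\mathbf 1_{\{i_p=i,\ i_q=l\}}\psi\|,\qquad\text{so that}\quad\sum_{i\ne l}\varphi_{pq}(i,l)^2=1 .$$
For $h\in\mathbb R^n$, put $\|h\|_*^2=\|h\|^2+\langle h,Lh\rangle$.

### 3.1. The collision estimate

**Lemma 6.** *Suppose that for every $p<q$ there is a function $h\ge0$ with $\|h\|_*\le\delta$ and $\varphi_{pq}(i,l)\le h(i)+h(l)$ for all $i\ne l$. Then*
$$1-E/j\le4j^2k^{3/2}d^{1/2}\delta .$$

*Proof.* Work in $\bigotimes_pV^0_{\tau_p}$. On this space the independent-particle operator $H_0=\sum_pL_p$ satisfies $H_0\ge j$. Telescoping twice gives
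$$\sum_p(1-s_p)-(1-s_1\cdots s_j)=\sum_{p<q}(1-s_p)(1-s_q)s_1\cdots s_{p-1}.$$
Consequently
$$H_0-\widetilde H=\sum_{p<q}\sum_Kw_KI_K^{pq},\qquad I^{pq}_K=\frac1{|K|}\sum_{s\in K}(1-s_p)(1-s_q)s_1\cdots s_{p-1}.$$
Applying this to $\psi$ and pairing with $H_0^{-1}\psi$, we get
$$1-E/j\le1-E\langle\psi,H_0^{-1}\psi\rangle\le\sum_{p<q}\sum_Kw_K\bigl|\langle I_K^{pq}\psi,H_0^{-1}\psi\rangle\bigr|. \tag{5}$$

Fix $p<q$ and the corresponding $h$, and put $h_K=\max_{[K]}h$. We have $\|I_K^{pq}\|\le4$. Since $1-s=\ell_K(1-s)\ell_K$ for $s\in K$, multiplying $I_K^{pq}$ on either side by $\ell_{K,p}\ell_{K,q}$ leaves it unchanged. Since $\ell_K$ kills functions supported outside $[K]$,
$$\|\ell_{K,p}\ell_{K,q}\psi\|\le\Bigl(\sum_{i\ne l\in[K]}\varphi_{pq}(i,l)^2\Bigr)^{1/2}\le2kh_K .$$
Moreover, $H_0^{-1}=\int_0^\infty e^{-tH_0}dt$, and $e^{-tH_0}$ is a tensor product of contractions. Hence
$$\bigl|\langle I_K^{pq}\psi,H_0^{-1}\psi\rangle\bigr|\le8kh_K\int_0^\infty\|\ell_Ke^{-tL_q}\|_{\rm HS}\,\|\ell_{K,p}e^{-tL_p}\psi\|\,dt .$$
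The Hilbert–Schmidt norm here, and the traces below, are taken on $V^0_{\tau_q}$.

Define $\rho_K=w_K\operatorname{tr}(\ell_KL_q^{-1})$. By direct integration, and because $\sum_Kw_K\ell_K\le L_p$ on $V_{\tau_p}$,
$$\int_0^\infty w_K\|\ell_Ke^{-tL_q}\|^2_{\rm HS}\,dt=\frac{\rho_K}2,\qquad\int_0^\infty\sum_Kw_K\|\ell_{K,p}e^{-tL_p}\psi\|^2dt\le\frac12 .$$
Cauchy–Schwarz in $(K,t)$ now gives
$$\sum_Kw_K\bigl|\langle I_K^{pq}\psi,H_0^{-1}\psi\rangle\bigr|\le4k\Bigl(\sum_K\rho_Kh_K^2\Bigr)^{1/2}. \tag{6}$$

The numbers $\rho_K$ are analogues of conductance times effective resistance. They satisfy
$$\rho_K\le kd\,w_K,\qquad\sum_{[K]\subset S}\rho_K\le d|S|\quad\text{for every }S\subset[n]. \tag{7}$$
The first bound holds because $L_q\ge1$ and $\ell_K$ has rank at most $kd$. The second is a Foster-type bound. It holds because $\sum_{[K]\subset S}w_K\ell_K$ lies between $0$ and $L_q$ and has rank at most $d|S|$.

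Apply the second bound to $S=\{h^2>u\}$ and integrate over $u>0$. This gives $\sum_K\rho_K\min_{[K]}h^2\le d\|h\|^2$. Also, on $V_1$ we have $(\max_{[K]}h-\min_{[K]}h)^2\le2\langle h,\ell_Kh\rangle$. Using the first bound in (7), we obtain
$$\sum_K\rho_Kh_K^2\le2d\|h\|^2+4kd\langle h,Lh\rangle\le4kd\,\delta^2 .$$
Substitute this into (6) and then into (5). $\square$

### 3.2. Reduction to two particles

Let $\mathcal L$ be the action of $H_{\rm b}$ on functions of ordered pairs of distinct sites:
$$\mathcal L\phi(i,l)=\sum_sv_s\bigl(\phi(i,l)-\phi(\bar si,\bar sl)\bigr).$$
Write $\varphi=\varphi_{pq}$, and pair the equation $\widetilde H\psi=E\psi$ with $\mathbf 1_{\{i_p=i,\,i_q=l\}}\psi$. The operators $U_1,\dots,U_j$ commute with this indicator and contribute nonnegatively. Cauchy–Schwarz gives
$$E\varphi(i,l)^2\ge\sum_sv_s\bigl(\varphi(i,l)^2-\varphi(i,l)\varphi(\bar si,\bar sl)\bigr).$$
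Thus $\mathcal L\varphi\le E\varphi$ pointwise; at zeros of $\varphi$ this is immediate. This is a form of Kato's inequality.

The symmetric function $\phi(i,l)=\varphi(i,l)+\varphi(l,i)$ satisfies the same inequality, and $\|\phi\|\le2$. Since $e^{-t\mathcal L}$ preserves positivity,
$$\varphi\le\phi\le e^{Et}e^{-t\mathcal L}\phi\qquad(t\ge0). \tag{8}$$

For $0<\gamma\le2$, put $t=(\log n)/(2\gamma)$, which is at least $1$ for large $n$. Consider the following property.

> $(\ast_\gamma)$ For every symmetric $\phi\ge0$ there is $h\ge0$ such that $\|h\|_*\le Cn^{-1/2}\|\phi\|$ and $e^{-t\mathcal L}\phi(i,l)\le h(i)+h(l)$ for all $i\ne l$.

Suppose that $(\ast_\gamma)$ holds and that $\varepsilon=\gamma-E>0$. By (8), Lemma 6 applies with $\delta=Ce^{Et}n^{-1/2}\le Cn^{-\varepsilon/4}$. Since $1-E/j\ge\varepsilon/2$, we get
$$\varepsilon n^{\varepsilon/4}\le Cj^2k^{3/2}d^{1/2}.$$
So either $\varepsilon\le1/\log n$, or $n^{\varepsilon/4}\le Cj^2k^{3/2}d^{1/2}\log n$. We have proved
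$$(\ast_\gamma)\quad\Longrightarrow\quad E\ge\gamma-C\frac{\log(jkd\log n)}{\log n}. \tag{9}$$

### 3.3. Proof of Proposition 5 for $k=2$

We verify $(\ast_2)$, so $t=\frac14\log n$. Here $\mathcal L=\sum_{i<l}c_{il}(1-(il))$.

For real $f$ and $f_u=P_uf$, a direct computation gives
$$(\partial_u+\mathcal L)(f_u\otimes f_u)(i,l)=c_{il}\bigl(f_u(i)-f_u(l)\bigr)^2\ge0\qquad(i\ne l).$$
Hence $e^{-t\mathcal L}(f\otimes f)\le P_tf\otimes P_tf$ off the diagonal. This is Liggett's correlation inequality [Li, Ch. VIII].

Write $P=P_t$, and take $f=\theta\delta_{i'}+\theta^{-1}\delta_{l'}$ with $i'\ne l'$. Off the diagonal, $f\otimes f$ is the indicator of the unordered pair $\{i',l'\}$. Taking the infimum over $\theta>0$ shows that the transition probability from $\{i,l\}$ to $\{i',l'\}$ is at most
$$\Bigl(\sqrt{P_{ii'}P_{ll'}}+\sqrt{P_{il'}P_{li'}}\Bigr)^2\le2(P_{ii'}P_{ll'}+P_{il'}P_{li'}).$$
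Regard $\phi$ as a symmetric matrix with zero diagonal. Then $e^{-t\mathcal L}\phi\le2P\phi P$ entrywise off the diagonal.

Now put
$$f=n^{-1}P\phi\mathbf 1,\qquad R=(P-J)\phi(P-J),\qquad g(i)=\|R(i,\cdot)\|.$$
The identity $P\phi P=P\phi J+J\phi P-J\phi J+R$ gives $(P\phi P)(i,l)\le f(i)+f(l)+g(i)$.

The function $(1+x)e^{-2tx}$ is decreasing on $[0,\infty)$. Therefore $\|f\|_*^2\le\|n^{-1}\phi\mathbf 1\|^2\le\|\phi\|^2/n$. By the triangle inequality for the rows of $R$, and since $L\ge1$ on $V_1^0$,
$$\|g\|_*^2\le\operatorname{tr}\bigl(R^{\mathsf T}(1+L)R\bigr)\le2e^{-4t}\|\phi\|^2=2\|\phi\|^2/n.$$
Thus $h=2(f+g)$ proves $(\ast_2)$, and (9) finishes this case.

### 3.4. Proof of Proposition 5 for general $k$

The symmetric functions on pairs of distinct sites split into two orthogonal $S_n$-invariant subspaces. The first consists of the functions $f(i)+f(l)$. The second, denoted $\mathcal S$, consists of the functions with zero row sums. Note that $\mathcal S\subset\mathcal K(1,1)$.

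The operator $\mathcal L'=\sum_{i<l}c_{il}(1-(il))$ has the same one-particle Laplacian $L$. Apply Section 3.3 to it, with $G$ trivial and $j=2$. This gives $\mathcal L'\ge2-\varepsilon_n$ on $\mathcal S$, where $\varepsilon_n=C\log\log n/\log n$.

Let $b=|[K]|$. On symmetric functions of pairs, the only possible constituents of $\operatorname{Sym}([K])$ are $(b)$, $(b-1,1)$ and $(b-2,2)$. On these, $\sum_{i<l\in[K]}(1-(il))$ equals $0$, $b$ and $2(b-1)$ respectively. Thus
$$\frac1b\sum_{i<l\in[K]}(1-(il))\le\frac{2(k-1)}k\,\ell_K$$
on this space. Summing over $K$ with weights $w_K$ gives
$$\mathcal L\ge\gamma:=\frac k{k-1}\Bigl(1-\frac{\varepsilon_n}2\Bigr)\quad\text{on }\mathcal S .$$
For large $n$ we have $0<\gamma\le2$. We verify $(\ast_\gamma)$.

Write $\phi(i,l)=f_0(i)+f_0(l)+R_0(i,l)$ with $R_0\in\mathcal S$. Orthogonality gives $\|R_0\|\le\|\phi\|$ and $2(n-2)\|f_0\|^2\le\|\phi\|^2$. We have
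$$e^{-t\mathcal L}\phi(i,l)=f(i)+f(l)+R(i,l),\qquad f=P_tf_0,\quad R=e^{-t\mathcal L}R_0 .$$
As before, $\|\,|f|\,\|_*^2\le\|f\|_*^2\le\|f_0\|^2\le\|\phi\|^2/n$.

Put $g(i)=\|R(i,\cdot)\|$. Then
$$|g(i)-g(\bar si)|^2\le\sum_{l\ne i}|R(i,l)-R(\bar si,\bar sl)|^2,$$
so (1) gives $\langle g,Lg\rangle\le\langle R,\mathcal LR\rangle$. Consequently
$$\|g\|_*^2\le(1+\gamma)e^{-2\gamma t}\|\phi\|^2\le3\|\phi\|^2/n.$$
Thus $h=|f|+g$ proves $(\ast_\gamma)$, and (9) proves Proposition 5. $\square$

## 4. Twisting by a character

**Proposition 7.** *Let $n$ be large, $k\le n^{1/10}$ and $2\le j\le n/2$. For every linear character $\chi$ and every $\mathcal K=\mathcal K(\tau_1,\dots,\tau_j)$,*
$$E(\tilde\chi\otimes\mathcal K)\ge\Bigl(\frac k{k-1}-C\frac{\log(jkd\log n)}{\log n}\Bigr)\lambda .$$

*Proof.* We may assume that $\lambda=1$ and that $E=E(\tilde\chi\otimes\mathcal K)\le2$. Let $\psi$ be a corresponding unit eigenvector.

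For a unitary representation $\tau$ of $G$, let $S^\tau$ be the block-diagonal operator with blocks $S^\tau(i)=\sum_ga_{i,g}(1-\tau(g))\ge0$. Put $\kappa=S^\chi$, a nonnegative scalar function of the site. Let $Z_i$ be the indicator that none of $i_1,\dots,i_j$ equals $i$.

The character $\tilde\chi$ is trivial on every block. So, on functions supported on distinct sites, the twisted action of $H$ is
$$H_{\rm b}+\sum_i\kappa(i)Z_i+\sum_p(S^{\chi\tau_p})_p. \tag{10}$$
Set $U_p=S^{\chi\tau_p}$ if $\tau_p\ne1$, and $U_p=0$ otherwise. Then $E\ge\langle\psi,\widetilde H\psi\rangle$. By Proposition 5, it suffices to show that for each $\tau\ne1$,
$$M:=H_{\rm b}|_{V_\tau}+S^{\chi\tau}\ge1-C/\log n. \tag{11}$$

Put $\kappa'=\sqrt n\,\kappa$. From $\|\xi-\tau(g)\xi\|\le\|\xi-\chi(g)\tau(g)\xi\|+|1-\chi(g)|\,\|\xi\|$ and (1), we obtain $S^\tau\le(1+n^{-1/2})(S^{\chi\tau}+\kappa')$. Since $H_{\rm b}+S^\tau\ge1$ on $V_\tau$, it follows that
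$$M+\kappa'\ge(1+n^{-1/2})^{-1}. \tag{12}$$
We show that removing $\kappa'$ costs little.

Let $h(i)=\|Z_i\psi\|$, so that $\|h\|^2=n-j\ge n/2$. For $s$ in a block, $|h(i)-h(\bar si)|\le\|\psi-s\psi\|$, and the left side vanishes for all but $k$ sites. By (1) and (10), $\langle h,(L+\kappa)h\rangle\le kE\le2k$. Hence
$$\nu:=\lambda_1(L+\kappa')\le4k/\sqrt n\le n^{-1/3}.$$

Let $\omega$ be a unit eigenvector for $\nu$. Since $L\ge1-J$, we have $\|J-\omega\omega^*\|=\|\omega-J\omega\|\le\sqrt\nu$. The second eigenvalues of both $L$ and $L+\kappa'$ are at least $1$. Therefore
$$\|e^{-tL}-e^{-t(L+\kappa')}\|\le2e^{-t}+\sqrt\nu+t\nu. \tag{13}$$

To transfer this to $V_\tau$ we use the standard diamagnetic argument. Say that an operator $T$ on $V_\tau$ is *dominated* by a nonnegative $n\times n$ matrix $T'$ if its blocks satisfy $\|T(i,l)\|\le T'(i,l)$. Domination is preserved by sums and products, and it implies $\|T\|\le\|T'\|$.

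Each $s$ is dominated by the permutation matrix of $\bar s$. Expanding the exponential shows that $e^{-tH_{\rm b}}$ is dominated by $e^{-tL}$. By the Lie product formula, $e^{-tM}$ and $e^{-t(M+\kappa')}$ are dominated by $e^{-tL}$ and $e^{-t(L+\kappa')}$ respectively. Hence
$$e^{-tM}-e^{-t(M+\kappa')}=\int_0^te^{-(t-u)M}\kappa'e^{-u(M+\kappa')}du$$
is dominated by $e^{-tL}-e^{-t(L+\kappa')}$.

Take $t=\frac16\log n$. By (12) and (13),
$$\|e^{-tM}\|\le e^{-t/(1+n^{-1/2})}+2e^{-t}+n^{-1/6}+tn^{-1/3}\le Ce^{-t}.$$
This proves (11). $\square$

## 5. Many particles

Let $\lambda'$ be the least eigenvalue of $H$ on mean-zero functions on $X^{(2)}$. Since $\mathbb C[X]$ embeds in $\mathbb C[X^{(2)}]$, we have $\lambda'\le\lambda\le\lambda_2(L)$.

**Proposition 8.** *Every irreducible $\pi$ of level $j$ satisfies*
$$E(\pi)\ge\frac{j\lambda'}{16k(\log(2n)+8)} .$$

We use two published inequalities.

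- **The octopus inequality** [CLR, Theorem 2.3]. For a site $o$ and numbers $p_i\ge0$, in every unitary representation of $S_n$,
$$\Bigl(\sum_{i\ne o}p_i\Bigr)\sum_{i\ne o}p_i\bigl(1-(io)\bigr)\ \ge\sum_{i<l;\ i,l\ne o}p_ip_l\bigl(1-(il)\bigr).$$
- **The Araki–Yamagami inequality** [AY]. For matrices $T,T'$ of the same size, with $|T|=(T^*T)^{1/2}$,
$$\bigl\||T|-|T'|\bigr\|_{\rm HS}\le\sqrt2\,\|T-T'\|_{\rm HS}.$$
The rectangular case follows from the square case by padding with zeros.

*Proof.* We may assume $\lambda'=1$. Let $\psi\in\pi$ be a unit eigenvector with eigenvalue $E=E(\pi)$, and write $|s|=\|\psi-s\psi\|$ for $s\in W$. Let $m_{il}$ be the minimum of $|r|$ over twisted transpositions on the sites $i,l$, and put $m_{ii}=0$. Expectations refer to a uniform $(x,y)\in X^{(2)}$, with sites $(i,l)$.

**Step 1: bounding $m$.** We adapt the doubling argument of Alon and Kozma [AK], in the heat-kernel form due to Hermon, Kozma and Salez (see [Al]).

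Fix a site $o$. Choose one point $x_i$ at each site $i$ so that $|r_{x_ix_o}|=m_{io}$ for all $i\ne o$. The elements $r_{x_ix_l}$ are the transpositions of a copy of $S_n$ in $W$. For any probability vector $p$, the octopus inequality in this copy gives
$$\sum_{i,l\ne o}p_ip_lm_{il}^2\le2(1-p_o)\sum_ip_im_{io}^2 .$$
Adding the terms that involve $o$ yields $\sum_{i,l}p_ip_lm_{il}^2\le2\sum_ip_im_{io}^2$.

Let $F(t)=\sum_{i,l}P_t(i,l)m_{il}^2$. Taking $p=P_t(o,\cdot)$ and summing over $o$ gives $F(2t)\le2F(t)$. Since $F(0)=0$, iteration gives $F(t)\le tF'(0)$.

For distinct $i,l\in[K]$, the block $K$ contains a twisted transposition on these sites, so $m_{il}\le2\|\ell_K\psi\|$. Hence
$$F'(0)=2\sum_{i<l}c_{il}m_{il}^2\le4(k-1)\sum_Kw_K\|\ell_K\psi\|^2\le4(k-1)E .$$
At $t=\log(2n)$ we have $P_t(i,l)\ge1/n-e^{-t}=1/(2n)$. Using $(k-1)/(n-1)\le k/n$, we conclude that
$$\mathbb E\,m_{il}^2\le\frac{8kE\log(2n)}n. \tag{14}$$

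**Step 2: from the best twist to all twists.** Let $\Gamma=G\wr S_2$. For $(x,y)\in X^{(2)}$, the identification $(1,h)\mapsto xh$, $(2,h)\mapsto yh$ defines an embedding $\iota_{xy}:\Gamma\to W$. Define $T_{xy}:\ell^2(\Gamma)\to\pi$ and $u(x,y)$ by
$$T_{xy}\delta_z=|\Gamma|^{-1/2}\iota_{xy}(z)\psi,\qquad u(x,y)=(T_{xy}^*T_{xy})^{1/2}.$$
Since $\iota_{sx,sy}(z)=s\,\iota_{xy}(z)s^{-1}$, we have $\|s^{-1}T_{sx,sy}-T_{xy}\|_{\rm HS}=|s|$. The Araki–Yamagami inequality gives
$$\|u(sx,sy)-u(x,y)\|_{\rm HS}\le\sqrt2\,|s|.$$

Each $s$ occurring in $H$ moves at most a fraction $2k/n$ of $X^{(2)}$. Put $\bar u=\mathbb Eu$. Applying the Poincaré inequality on $X^{(2)}$ to every matrix entry, and using $\sum_sw_s|s|^2=2E$, we get
$$\mathbb E\|u-\bar u\|^2_{\rm HS}\le\frac12\sum_sw_s\cdot\frac{2k}n\cdot2|s|^2=\frac{4kE}n. \tag{15}$$

For $h\in G$, let $C_h$ be the unitary operator $\delta_z\mapsto\delta_{h^{(1)}z(h^{(1)})^{-1}}$. Then $T_{xh,y}=T_{xy}C_h$, so $u(xh,y)=C_h^{-1}u(x,y)C_h$. Averaging shows that $\bar u$ commutes with $C_h$. Therefore
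$$\|u(xh,y)-\bar u\|_{\rm HS}=\|u(x,y)-\bar u\|_{\rm HS}.$$

Define $\Lambda\delta_z=\delta_z-\delta_{z\cdot(12)}$. Then $\|\Lambda\|\le2$ and
$$\|u(x,y)\Lambda\|_{\rm HS}=\|T_{xy}\Lambda\|_{\rm HS}=|r_{xy}|.$$
Choosing $h$ with $|r_{xh,y}|=m_{il}$, we obtain
$$|r_{xy}|\le m_{il}+2\|u(x,y)-u(xh,y)\|_{\rm HS}\le m_{il}+4\|u(x,y)-\bar u\|_{\rm HS}.$$
By Lemma 4(b), (14) and (15),
$$\frac jn\le\mathbb E|r_{xy}|^2\le\frac{16kE\log(2n)}n+\frac{128kE}n.\qquad\square$$

## 6. Proofs of the main results

### Proof of Theorem 2

We may assume $\lambda=1$. By enlarging $C$, we may also assume that $\log(kd\log n)/\log n$ is below any prescribed positive absolute constant, since otherwise the claimed bound is nonpositive. In particular, $n$ is large and $k\log n\le n^{1/10}$.

By Lemma 4(a), each nontrivial constituent of $\mathbb C[X^{(2)}]$ either occurs in $\mathbb C[X]$ or embeds in some $\mathcal K(\tau_1,\tau_2)$. Proposition 7 with $j=2$ and $\chi=1$ therefore gives $\lambda'\ge1/2$.

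Let $\pi$ have level $j\ge2$. If $E(\pi)>2$, there is nothing to prove. Otherwise Proposition 8 gives
$$j\le64k(\log(2n)+8)\le n/2 .$$
By the definition of level and Lemma 4(a), $\pi$ embeds in some $\tilde\chi\otimes\mathcal K(\tau_1,\dots,\tau_j)$. Since $\log(jkd\log n)\le C\log(kd\log n)$, Proposition 7 completes the proof. $\square$

### Proof of Corollary 3

For small $c$, the hypothesis of part 1 makes the factor in Theorem 2 at least $1$. So only the constituents of the representations $\tilde\chi\otimes\mathbb C[X]$ matter. For $\chi\ne1$ these representations have no invariant vector, because $\tilde\chi$ is nontrivial on the stabilizer of a point. This proves part 1.

For trivial $G$, the blocks are the groups $\operatorname{Sym}(S)$ with $S\subset[n]$ and $|S|\ge2$. The identity $\operatorname{gap}(H)=\lambda$ is then Caputo's conjecture. So part 2 follows from part 1 after decreasing $c$.

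For part 3, take $G=\mathbb Z/m$, so that $d=1$, and take $k=2$. Every reflection of $W'=G(m,p,n)$ is a twisted transposition or an element $g^{(i)}$. The group $W'$ is transitive on $X$, so its gap is at most $\lambda$. Every irreducible representation of $W'$ occurs in the restriction of an irreducible $\pi$ of $W$, and $E(\pi)\ge\lambda$ when $\pi$ has level at least $2$. This proves the first assertion. If $p=m$, every $\tilde\chi$ is trivial on $W'$, which proves the second. $\square$

### Proof of Theorem 1

Take $G=\{\pm1\}$, with nontrivial character $\chi$. Then $\mathbb C[X]=V_1\oplus V_\chi$, and (2) acts as follows.

| Representation | Matrix of $H$ |
|---|---|
| $V_1$ | $L$ |
| $V_\chi$ | $\Sigma+2A$ |
| $\tilde\chi\otimes V_\chi$ | $\Sigma-2A+2(\operatorname{tr}A)I$ |
| $\tilde\chi\otimes V_1$ | $L+2(\operatorname{tr}A)I$ |

Corollary 3(1) gives (3). Corollary 3(3) gives the formula for $W(D_n)=G(2,2,n)$.

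**All four terms are needed.** Let $n\ge4$.

- Take $b^+_{il}=1$, $b^-_{il}=0$ and $a_i=\theta>0$. The four terms are $n,\ 2\theta,\ 2(n-1)\theta,\ 2n\theta$. The first is the unique minimum for large $\theta$, and the second for small $\theta$.
- Take $b^\pm_{il}=n$ for $i<l<n$, $b^\pm_{in}=\frac12$, $a_n=n$, and all other $a_i=0$. The terms are $n,\ 3n-1,\ n-1,\ 2n$. The third is the unique minimum.
- Take $b^\pm_{il}=\frac12$ and $a_i=\theta$. The first three terms are at least $n-1$. The fourth is $2n\theta$, which is the unique minimum for small $\theta$.

**Failure for $n=4$.** Take $b^\pm_{12}=b^\pm_{34}=2$ and $a_3=a_4=1$. Take $b^+_{il}=1$ for $i\in\{1,2\}$ and $l\in\{3,4\}$, and let all other weights vanish. Then $L$ has eigenvalues $0,4,10,10$, while $\Sigma\ge4$ and $2\operatorname{tr}A=4$. So the right side of (3) equals $4$.

Let $W(B_4)$ act on the span of the monomials $x_ix_l$ with $i<l$, taken as an orthonormal basis. This space has no nonzero $W(D_4)$-invariant vector. We have
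$$H(x_1x_2)=4x_1x_2-(x_1+x_2)(x_3+x_4).$$
Thus $x_1x_2$ has Rayleigh quotient $4$ and is not an eigenvector, so $\operatorname{gap}(H)<4$. With $a_3=a_4=0$, the same computation shows that the gap on $W(D_4)$ is less than $4=\min\{\lambda_2(L),\lambda_1(\Sigma)\}$. $\square$

## References

- [Al] G. Alon, *Spectral comparison on Specht modules and mixing of the interchange process*, arXiv:2610.22151.
- [AG] G. Alon and S. Ghosh, *Spectral gap for the signed interchange process with arbitrary sets*, arXiv:2510.04244.
- [AK] G. Alon and G. Kozma, *Comparing with octopi*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020), 2672–2685.
- [AKP] G. Alon, G. Kozma and D. Puder, *On the Aldous–Caputo spectral gap conjecture for hypergraphs*, Math. Proc. Cambridge Philos. Soc. 179 (2025), 259–298.
- [AY] H. Araki and S. Yamagami, *An inequality for Hilbert–Schmidt norm*, Comm. Math. Phys. 81 (1981), 89–96.
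- [BC] A. Bristiel and P. Caputo, *Entropy inequalities for random walks and permutations*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024).
- [CLR] P. Caputo, T. M. Liggett and T. Richthammer, *Proof of Aldous' spectral gap conjecture*, J. Amer. Math. Soc. 23 (2010), 831–851.
- [Ce] F. Cesi, *On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$*, Linear Algebra Appl. 586 (2020); arXiv:1807.11833.
- [CD] G. Chapuy and T. Douvropoulos, *Coxeter factorizations with generalized Jucys–Murphy weights and Matrix Tree theorems for reflection groups*, arXiv:2012.04519.
- [Gh] S. Ghosh, *Aldous-type spectral gap results for the complete monomial group*, arXiv:2309.12154.
- [JK] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
- [LP] N. Levhari and D. Puder, *Aldous-type spectral gaps in generalized symmetric groups*, arXiv:2605.22101.
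- [Li] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
- [Zh] H. Zhu, *Random walks on wreath products and spectral gaps for coloured interchange processes*, arXiv:2608.20613.
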